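# A short proof that the Laver and Miller ideals can have additivity below covering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstern, Repický, Shelah and Spinas proved that $\omega_1=\mathrm{add}(\ell^0)=\mathrm{add}(m^0)<\mathrm{cov}(\ell^0)=\mathrm{cov}(m^0)=\omega_2$ holds after a mixed iteration of Laver and Miller forcing. We replace the main part of their proof by one elementary lemma that treats both ideals at once. Using the Bolzano–Weierstrass theorem, it builds a set that meets every tree and is a union of $\aleph_1$ sets from the ideal.

## 1. The theorem

Let $\mathbb T$ be Laver forcing $\mathbb L$ or Miller forcing $\mathbb M$, and let $[p]$ be the set of branches of a tree $p$. The ideal $t^0$ (that is, $\ell^0$ or $m^0$) consists of those $X\subseteq\omega^\omega$ for which every $p\in\mathbb T$ has an extension $q$ with $[q]\cap X=\emptyset$. By the usual fusion argument it is a $\sigma$-ideal.

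**Theorem** ([GRSS]). *Assume CH. Let $P=P_{\omega_2}$ be a countable support iteration in which every iterand is $\mathbb L$ or $\mathbb M$, each being used on a stationary set of stages of cofinality $\omega_1$. Then $P$ forces*
$$\omega_1=\mathrm{add}(\ell^0)=\mathrm{add}(m^0)<\mathrm{cov}(\ell^0)=\mathrm{cov}(m^0)=\omega_2 .$$

The arXiv version of [GRSS] says only "stationary", but its Löwenheim–Skolem step needs a stage of cofinality $\omega_1$. Appendix B shows that the statement is false if the words "of cofinality $\omega_1$" are dropped.

### Previous work

The difficult half of the theorem is the upper bound on additivity. Following the treatment of Sacks forcing in [JMS], the proof in [GRSS] has four steps.

1. Characterize the Borel sets that contain the branches of a Laver tree, using Borel determinacy. For Miller trees, use a theorem of Kechris.
2. Assuming $\mathfrak b=\mathfrak c$, construct special maximal antichains. Deduce that $\mathrm{add}(t^0)$ is at most the cardinal to which $\mathbb T$ collapses $\mathfrak c$.
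3. Show that this cardinal is at most $\mathfrak h$, using the Balcar–Pelant–Simon base matrix theorem.
4. Obtain $\mathfrak h=\omega_1$ in the extension from the preservation of outer measure [JS, BJS].

Spinas [Sp] later showed that $\mathfrak c=\omega_2$ implies $\mathrm{add}(m^0)\le\mathfrak h$. The antichain construction is known under $\mathfrak b=\mathfrak c$ for $\mathbb L$ and under $\mathfrak d=\mathfrak c$ for $\mathbb M$; see [Sp] and [BKW, §2]. I know of no simpler proof of the theorem in the literature than the original one.

### What is new

Lemma 1 replaces steps 1–3. It uses no games, dichotomy theorems, maximal antichains, base matrices or collapsing, and it needs only $\mathfrak d=\mathfrak c$, even for Laver trees. The collapsing theorem of step 3 is bypassed, not reproved. The short argument for the covering numbers is that of [JMS, GRSS].

Sections 2 and 3 contain the whole proof. Besides basic facts on proper forcing, they quote only the preservation theorem that [GRSS] quotes in step 4. Appendix A replaces even that quotation by an elementary argument. The proof in Sections 2 and 3 depends on neither appendix.

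Two ingredients of Lemma 1 are classical. One is Sierpiński's observation that sequences of rationals with different limits are almost disjoint. The other is Bernstein-style diagonalization with fewer than $\mathfrak c$ exceptional points, used for tree ideals in, for example, [BKW, Theorem 13].

## 2. The additivity lemma

For a tree $p\subseteq\omega^{<\omega}$ and $s\in p$, let $p(s)=\{n:s^\frown n\in p\}$. As usual, we use only Miller trees in which every $p(s)$ is a singleton or infinite. These are dense, so neither the ideal nor the forcing changes. Let $\mathrm{Split}(p)$ be the set of nodes $s$ with $p(s)$ infinite.

To *thin* $p\in\mathbb T$ is to choose an infinite subset of $p(s)$ for every $s\in\mathrm{Split}(p)$ and to delete the other successors of $s$, with all their extensions. The result is again in $\mathbb T$.

There is a natural homeomorphism $\pi:\omega^\omega\to[p]$: at its $i$-th splitting node, the branch $\pi(y)$ takes the $y(i)$-th successor. It gives two facts.

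**(F1)** *Fewer than $\mathfrak d$ compact sets cannot cover $[p]$.* Indeed, compact subsets of $\omega^\omega$ are bounded.

**(F2)** *Every set of size less than $\mathfrak c$ belongs to $t^0$.* Indeed, for $e\in2^\omega$ the sets $\pi[\{y:y\equiv e\bmod 2\}]$ are pairwise disjoint, and each has the form $[q]$ with $q\le p$.

Let $I=\mathbb Q\cap[0,1]$. Call a family $F\subseteq I^\omega$ **rich** if, for any countably many infinite subsets of $\omega$, some $f\in F$ maps each of them onto $I$.

**Lemma 1.** *If $\mathfrak d=\mathfrak c$ and $F$ is rich, then $\mathrm{add}(t^0)\le|F|$.*

*Proof.* Enumerate $\mathbb T=\{p_\xi:\xi<\mathfrak c\}$, and fix distinct reals $z_\xi\in[0,1]$ for $\xi<\mathfrak c$.

For each $\xi$, choose $f_\xi\in F$ that maps $p_\xi(s)$ onto $I$ for every $s\in\mathrm{Split}(p_\xi)$. Thin $p_\xi$ to a tree $q_\xi$ such that
$$\lim_{n\in q_\xi(s)}f_\xi(n)=z_\xi\qquad\text{for all }s\in\mathrm{Split}(q_\xi).$$
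The branches of a finitely branching tree form a compact set. So by (F1) we can choose $x_\xi\in[q_\xi]$ such that
$$x_\xi\notin[p_\eta]\quad\text{whenever $\eta<\xi$ and $p_\eta\cap q_\xi$ is finitely branching.}\tag{1}$$

For $f\in F$ put $X_f=\{x_\xi:f_\xi=f\}$. The union of the sets $X_f$ meets every $[p_\xi]$, so it is not in $t^0$. It remains to show that each $X_f$ is in $t^0$.

Let $p\in\mathbb T$. By Bolzano–Weierstrass, we can thin $p$ to a tree $p_\eta$ such that $f$ converges along $p_\eta(s)$ for every $s\in\mathrm{Split}(p_\eta)$. Let $L$ be the countable set of these limits.

If $f_\xi=f$ and $z_\xi\notin L$, then $p_\eta\cap q_\xi$ is finitely branching, since $f$ would have two different limits along any infinite set $p_\eta(s)\cap q_\xi(s)$. Hence, by (1),
$$X_f\cap[p_\eta]\subseteq\{x_\xi:\xi\le\eta\ \text{ or }\ z_\xi\in L\}.$$
This set has size less than $\mathfrak c$. By (F2), some $q\le p_\eta$ satisfies $[q]\cap X_f=\emptyset$. ∎

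## 3. Proof of the theorem

Let $G$ be $P$-generic, and write $V_\beta=V[G_\beta]$. We use the following standard facts about such iterations over a model of CH (see [Ab, BJ]).

* $P$ is proper and has the $\aleph_2$-chain condition. It preserves cardinals, cofinalities and stationary subsets of $\omega_2$.
* CH holds in $V_\beta$ for every $\beta<\omega_2$.
* If $\gamma\le\omega_2$ has uncountable cofinality, then every real of $V_\gamma$ lies in some $V_\beta$ with $\beta<\gamma$.

Thus any $\aleph_1$ reals of $V_{\omega_2}$ lie in some $V_\beta$ with $\beta<\omega_2$. The next generic real is unbounded over $V_\beta$, so $\mathfrak d=\mathfrak c=\omega_2$ in $V_{\omega_2}$.

### Additivity

**Lemma 2.** *$V\cap I^\omega$ is rich in $V_{\omega_2}$.*

*Proof.* We quote the following theorem ([JS, BJS]; see also [BJ, §§6.3, 7.3]): after a countable support iteration of Laver and Miller forcing, $V\cap2^\omega$ is not Lebesgue null.

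Enumerate $I=\{a_k:k<\omega\}$ in $V$. For $y=0^{k_0}1\,0^{k_1}1\cdots\in2^\omega$ put $f_y(n)=a_{k_n}$. The values $f_y(n)$ are independent and identically distributed, and each element of $I$ has positive probability. So, given countably many infinite sets, $f_y$ maps each of them onto $I$ for almost every $y$. Some such $y$ lies in $V$. ∎

The family $V\cap I^\omega$ has size $\aleph_1$. Lemma 1 therefore gives $\mathrm{add}(\ell^0)=\mathrm{add}(m^0)=\omega_1$.

### Covering

Singletons belong to $t^0$, so $\mathrm{cov}(t^0)\le\omega_2$. Now let $X_\alpha\in t^0$ for $\alpha<\omega_1$. Each set
$$D_\alpha=\{p\in\mathbb T:[p]\cap X_\alpha=\emptyset\}$$
is dense.

In $V$, fix names $\dot D_\alpha$. For each $\beta<\omega_2$ fix a set $N_\beta$ of $\aleph_1$ many $P_\beta$-names whose values exhaust $\mathbb T\cap V_\beta$. For each $\tau\in N_\beta$ and $\alpha<\omega_1$, fix a maximal antichain of conditions deciding "$\tau\in\dot D_\alpha$".

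In $V_{\omega_2}$, choose for each $\beta$ an ordinal $\beta'<\omega_2$ so large that

* all the antichains associated with $N_\beta$ are contained in $P_{\beta'}$, and
* every $p\in\mathbb T\cap V_\beta$ has an extension in $D_\alpha\cap V_{\beta'}$ for every $\alpha$.

By stationarity, there is a stage $\gamma$ of cofinality $\omega_1$, closed under $\beta\mapsto\beta'$, at which we force with $\mathbb T$. Every tree in $V_\gamma$ appears before stage $\gamma$. So each $D_\alpha\cap V_\gamma$ is dense in $\mathbb T\cap V_\gamma$. It also belongs to $V_\gamma$, since it can be computed from $G_\gamma$ and the antichains.

Hence, for every $\alpha$, the generic real added at stage $\gamma$ is a branch of some member of $D_\alpha$. This real lies in no $X_\alpha$. Thus $\mathrm{cov}(t^0)=\omega_2$, and the theorem is proved. ∎

## Appendix A. Lemma 2 without measure preservation

We give a direct proof of Lemma 2. It is modelled on Dow's theorem that Laver forcing and its iterations preserve $\omega$-splitting families [Do].

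Let $M$ be a countable elementary submodel of a large $H(\theta)$. Call $f\in I^\omega$ *$M$-rich* if $f[B]=I$ for every infinite $B\subseteq\omega$ in $M$. Such functions exist because $M$ is countable.

The *stem* of a tree is its first splitting node, and $p_u$ is the tree of nodes of $p$ comparable with $u$.

**Lemma 3.** *If $f$ is $M$-rich and $p\in\mathbb T\cap M$, then some $(M,\mathbb T)$-generic $q\le p$ forces that $f$ is $M[\dot G]$-rich.*

*Proof.* It suffices to make each of the following countably many sets $D$ predense below $q$:

1. $E\cap M$, where $E\in M$ is dense open in $\mathbb T$;
2. $\{r\in\mathbb T\cap M:\exists n\,(f(n)=a\text{ and }r\Vdash n\in\dot B)\}$, where $a\in I$ and $\dot B\in M$ is a name for an infinite subset of $\omega$.

Say that $q$ *captures* $D$ if there is a set $A\subseteq\mathrm{Split}(q)$ of pairwise incomparable nodes such that every branch of $q$ passes through $A$, and $q_u\in D$ for all $u\in A$.

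*Claim. Every $p\in\mathbb T\cap M$ has an extension with the same stem that captures $D$.* (The extension need not be in $M$.)

Call $t\in\mathrm{Split}(p)$ *good* if some $q\le p$ with stem $t$ captures $D$. For $m\in p(t)$, let $t_m$ be the first splitting node extending $t^\frown m$. If infinitely many $t_m$ are good, then so is $t$: take the union of the witnesses.

Suppose the stem of $p$ is not good. Then we can thin $p$ to a tree $h$ with no good splitting node, such that $h(t)$ is cofinite in $p(t)$ for all $t\in\mathrm{Split}(h)$. Every member of $D$ captures $D$, so
$$\text{no $r\le p$ in $D$ has its stem in }\mathrm{Split}(h).\tag{2}$$

In case 1, extend $h$ to a member of $E$, with stem $t$ say. By elementarity, some $r\le p$ in $E\cap M$ has stem $t$. This contradicts (2).

In case 2, put
$$B_t=\{n:\text{some $r\le p$ with stem $t$ forces }n\in\dot B\}.$$
The map $t\mapsto B_t$ is in $M$. By (2) and elementarity, $a\notin f[B_t]$ for all $t\in\mathrm{Split}(h)$. For such $t$, the sets $B_t$ and $\bigcup_{m\in h(t)}B_{t_m}$ belong to $M$, the latter because $h(t)$ is cofinite in $p(t)$. Their images omit $a$, so both sets are finite.

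If $n\in B_{t_m}$ for infinitely many $m$, then $n\in B_t$, again by taking the union of the witnesses. Hence $B_{t_m}\subseteq B_t$ for almost all $m\in h(t)$. Thin $h$ to $h'$ by deleting the exceptions. Then $B_t\subseteq B_{\mathrm{stem}(p)}$ for all $t\in\mathrm{Split}(h')$. So $h'$ forces $\dot B$ to be contained in the finite set $B_{\mathrm{stem}(p)}$. This contradiction proves the claim.

List the sets $D$ as $D_0,D_1,\dots$. Let $q^0\le p$ capture $D_0$, with witness $A_0$. Given $q^k$ and $A_k$, the trees $(q^k)_{u^\frown m}$ for $u\in A_k$ and $m\in q^k(u)$ belong to $M$. Apply the claim to each of them with $D_{k+1}$, and take unions to get $q^{k+1}$ and $A_{k+1}$.

Each node of $A_{k+1}$ properly extends a node of $A_k$, and no node at or below $A_k$ loses a successor after step $k$. So $q=\bigcap_kq^k$ is a condition. Every $r\le q$ contains some $u\in A_k$, and then $r_u\le(q^k)_u\in D_k$. ∎

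Every branch of this $q$ is a branch of a member of each dense open $E\in M$. So the argument also proves that $t^0$ is a $\sigma$-ideal.

Now suppose that $M$ contains the iteration and that $f$ is $M$-rich. For $\alpha\le\omega_2$ in $M$, call $q\in P_\alpha$ *fine* if it is $(M,P_\alpha)$-generic and forces $f$ to be $M[\dot G_\alpha]$-rich.

**Lemma 4.** *Let $\alpha\le\beta\le\omega_2$ be in $M$. Suppose that $q\in P_\alpha$ is fine and forces "$\dot p\in P_\beta\cap M$ and $\dot p\restriction\alpha\in\dot G_\alpha$". Then some fine $q'\in P_\beta$ with $q'\restriction\alpha=q$ forces $\dot p\in\dot G_\beta$.*

*Proof.* We add one step to the usual inductive proof that countable support iterations are proper [Ab, §2]. The successor case follows from the induction hypothesis and Lemma 3, applied to $M[G_{\beta-1}]$.

Let $\beta>\alpha$ be a limit. Take $\alpha=\alpha_0<\alpha_1<\cdots$ in $M$, cofinal in $M\cap\beta$. List the dense open subsets of $P_\beta$ in $M$ as $E_n$. List as $(\dot B_n,a_n)$ all pairs consisting of a $P_\beta$-name in $M$ for an infinite subset of $\omega$ and an element of $I$.

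Starting from $q_0=q$ and $\dot p_0=\dot p$, we build fine conditions $q_n\in P_{\alpha_n}$ and names $\dot p_n$ such that $q_n$ forces "$\dot p_n\in P_\beta\cap M$ and $\dot p_n\restriction\alpha_n\in\dot G_{\alpha_n}$". Given these, work in an extension with $q_n\in G_{\alpha_n}$, and put
$$B=\{k:\text{some $r\le p_n$ in $E_n$ with $r\restriction\alpha_n\in G_{\alpha_n}$ forces }k\in\dot B_n\}.$$
This set belongs to $M[G_{\alpha_n}]$, and it is infinite by genericity of $G_{\alpha_n}$. So some $k\in B$ has $f(k)=a_n$. Let $\dot p_{n+1}$ name a witness $r$ for this $k$ in $M[G_{\alpha_n}]\cap P_\beta=M\cap P_\beta$. The induction hypothesis gives a fine $q_{n+1}$ with $q_{n+1}\restriction\alpha_n=q_n$ that forces $\dot p_{n+1}\restriction\alpha_{n+1}\in\dot G_{\alpha_{n+1}}$.

Put $q'=\bigcup_nq_n$. The conditions $p_n$ decrease and their supports lie in $M\cap\beta$. So, as in the usual proof, $q'$ forces every $\dot p_n$ into $\dot G_\beta$. Hence $q'$ is $(M,P_\beta)$-generic and forces $a_n\in f[\dot B_n]$ for every $n$. ∎

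To deduce Lemma 2, take $p\in P$ and a name for a sequence of infinite subsets of $\omega$. Choose $M$ containing both, and an $M$-rich $f\in V$. Apply Lemma 4 with $\alpha=0$ and $\beta=\omega_2$.

## Appendix B. Why the stages must have cofinality $\omega_1$

This appendix serves only to justify the formulation of the theorem.

**Proposition 5.** *Assume CH. Use $\mathbb M$ at the stages of cofinality $\omega$ and $\mathbb L$ at all other stages, so that both occur on stationary sets. Then $\mathrm{cov}(m^0)=\omega_1$ in $V_{\omega_2}$.*

We use two standard facts [BJ, §§6.3, 7.3].

* *Pure decision.* If a Laver condition forces a name to take one of finitely many given values, then an extension with the same stem decides the value.
* *The Laver property.* If $(b_i)\in V_\beta$ is a sequence of finite sets and $y\in\prod_ib_i$ is in $V_{\omega_2}$, then some $(S_i)\in V_\beta$ satisfies $|S_i|\le2^i$ and $y(i)\in S_i$ for all $i$.

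Fix in $V$ a bijection $\#:\omega^{<\omega}\to\omega$ that increases along branches. For infinite $X\subseteq\omega$, let $\nu_X(n)$ be the least element of $X$ above $n$.

**Lemma 6.** *Let $\gamma$ be a Laver stage and let $X\in V_{\omega_2}$ be an infinite subset of $\omega$. Suppose that no function in $V_\gamma$ eventually dominates $\nu_X$. Then there is an infinite $N\subseteq X$ such that, for every $g\in V_\gamma\cap\omega^\omega$, we have $\nu_X(n)>g(n)$ for almost all $n\in N$.*

*Proof.* Let $\ell$ be the Laver real added at stage $\gamma$. By the Laver property, $V_\gamma[\ell]$ contains an array of sets $a_{i,j}\subseteq\ell(i)$, for $j<2^i$, such that each $X\cap\ell(i)$ equals some $a_{i,j}$.

Apply pure decision level by level, and then thin using compactness of $\mathcal P(\omega)$. By density, the generic filter contains a tree $p\in V_\gamma$ with the following property. For $s\in\mathrm{Split}(p)$ and $j<2^{|s|}$, each $p_{s^\frown m}$ decides $\dot a_{|s|,j}$, and the decided values converge along $m\in p(s)$ to a set $y_{s,j}$.

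Let $\varphi(s^\frown m)$ be the largest $k\le m$ such that, for all $j$, the decided value agrees with $y_{s,j}$ below $k$. It tends to infinity with $m$. So we may also require $\varphi(s^\frown m)>\#s$, which makes $\varphi$ finite-to-one. For large $i$ put $k_i=\varphi(\ell\restriction(i+1))$. Then:

**(a)** $X\cap k_i=y_i\cap k_i$ for some $y_i\in\{y_{\ell\restriction i,j}:j<2^i\}$.

**(b)** For each $e:\omega^{<\omega}\to\omega$ in $V_\gamma$, we have $k_i>e(\ell\restriction i)$ for almost all $i$, by genericity.

Suppose that almost all $y_i$ are infinite. Choose an increasing $g\in V_\gamma$ such that every infinite $y_{s,j}$ with $\varphi(s)\le n$ meets the interval $(n,g(n))$. Given a large $n$, take $i$ with $k_{i-1}\le n<k_i$.

* If $g(n)\le k_i$, then $\nu_X(n)<g(n)$ by (a).
* If $k_i<g(n)$, note that $y_{i+1}$ meets $(k_i,g(k_i))$ and that $g(k_i)<k_{i+1}$ by (b). By (a), $\nu_X(n)<g(k_i)\le g(g(n))$.

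So $g\circ g$ eventually dominates $\nu_X$, contrary to the hypothesis.

Thus infinitely many $y_i$ are finite. For large such $i$ put $n_i=\max y_i$. By (a), $n_i\to\infty$ and $\nu_X(n_i)\ge k_i$. By (b), for every $g\in V_\gamma$ we have $k_i>g(n_i)$ for almost all such $i$. In particular $n_i<k_i$, and so $n_i\in X$, for almost all such $i$. These $n_i$ form the required set $N$. ∎

*Proof of Proposition 5.* Let $g_\beta$ be the Laver real added at stage $\beta+1$. The sequence $(g_\beta)_{\beta<\omega_2}$ is $\le^*$-increasing and dominating. For $x\in\omega^\omega$, put $X=\{\#(x\restriction n):n<\omega\}$ and
$$B_\beta(x)=\{k\in X:\nu_X(k)>g_\beta(k)\}.$$
These sets are $\subseteq^*$-decreasing in $\beta$ and eventually finite. For $A\subseteq\omega$ let
$$Y_A=\{x:A\text{ splits every infinite }B_\beta(x)\}.$$

*Each $Y_A$ belongs to $m^0$.* Given $p\in\mathbb M$, colour each splitting node $s$ according to whether $\#s\in A$. One colour occurs densely above some node. Passing to a Miller subtree, we may therefore assume that all splitting nodes have the same colour.

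Choose $\beta$ such that $g_\beta(\#s)\ge\#(s^\frown m)$ for almost all non-splitting $s\in p$, where $p(s)=\{m\}$. Thin $p$ to $q$ so that $\#(s^\frown m)>g_\beta(\#s)$ whenever $s\in\mathrm{Split}(q)$ and $m\in q(s)$. For $x\in[q]$, the set $B_\beta(x)$ is almost equal to the set of codes of splitting nodes along $x$. It is infinite and not split by $A$. Hence $[q]\cap Y_A=\emptyset$.

*The $\aleph_1$ sets $Y_A$ with $A\in V$ cover $\omega^\omega$.* Given $x$, let $\gamma$ be least with $B_\gamma(x)$ finite. We claim that there are countably many infinite sets such that each $B_\beta(x)$ with $\beta<\gamma$ almost contains one of them.

This is clear if $\mathrm{cf}\,\gamma\le\omega$. If $\mathrm{cf}\,\gamma=\omega_1$, then $\gamma$ is a Laver stage and $\{g_\beta:\beta<\gamma\}$ is a dominating family in $V_\gamma$. So Lemma 6 applies, and the single set $N$ suffices.

By Lemma 2, some $f\in V$ maps each of these countably many sets onto $I$. Then $A=\{n:f(n)<1/2\}$ splits them all, so $x\in Y_A$. ∎
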